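\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{times}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=0.3ex,topsep=0.6ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
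\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Fractional Averaging beyond Trace Class:\\ A Sharp Threshold and a Renormalised Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when the fractional averaging principle holds for the nonlinear heat equation driven by a fractional Brownian motion with Hurst parameter $H>\frac12$ and spatial covariance $Q$. Within a class of translation invariant $Q$, it holds if and only if $\Tr((1-\Delta)^{1-2H}Q)<\infty$. For noise that is white in one space dimension this means $H>\frac34$. Past the threshold the environment creates a diverging drift. We compute this drift and prove an averaging principle for the equation from which it has been removed; for the white noise just mentioned, this covers every $H>\frac12$. An environment with critical long range dependence adds a second fractional Brownian motion to the limit. The proofs rest on the weak-$*$ continuity of the renormalised solution with respect to the amplitude of the noise.
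\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

{\bf A.} Let $B$ be a fractional Brownian motion (fBm) with Hurst parameter $H>\frac12$ and covariance $Q$ on $L^2(\T^d)$, and put $\xi=\partial_tB$. Let $Y$ be an independent ergodic process with invariant measure $\pi$. We study the heat equation in a rapidly changing environment,
\begin{equation}\label{eq:intro}
\partial_tu^\eps=\Delta u^\eps+f\big(u^\eps,Y_{t/\eps}\big)+g\big(u^\eps,Y_{t/\eps}\big)\,\xi .
\end{equation}
The \emph{fractional averaging principle} asserts that $u^\eps$ converges in probability to the solution of
\begin{equation}\label{eq:intro_av}
\partial_t\bar u=\Delta\bar u+\bar f(\bar u)+\bar g(\bar u)\,\xi,\qquad \bar f=\int f(\cdot,y)\,\pi(dy),\quad \bar g=\int g(\cdot,y)\,\pi(dy).
\end{equation}
Hairer and Li \cite{HL20} discovered this principle in finite dimensions, and Li and Sieber \cite{LS22} proved it for SPDEs with $\Tr Q<\infty$. The trace condition leaves out the standard model, in which the noise is white in space. We show that the principle extends well beyond trace class, that it breaks down at an explicit point, and what replaces it there.

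Throughout, $Q$ is translation invariant and its kernel is at most as singular as $|x|^{-\alpha}$, in the sense of Condition~\ref{cond:noise}. We assume
\[
b:=2H-\tfrac\alpha2>\tfrac12 .
\]
Spatial white noise has $\alpha=d$. It is thus admitted for all $H>\frac12$ if $d=1$, and for $H>\frac34$ if $d=2$.

\medskip
{\bf B.} Our first result locates the threshold. Set
\[
\kappa(r)=H(2H-1)\,r^{2H-2}\Tr\big(Qe^{r\Delta}\big).
\]
This function is integrable at the origin exactly when
\begin{equation}\label{eq:threshold}
\Tr\big((1-\Delta)^{1-2H}Q\big)<\infty .
\end{equation}
If \eqref{eq:threshold} holds, then $u^\eps\to\bar u$ for every environment obeying the weak law of large numbers (Theorem~\ref{thm:naive}). If it fails, then so does the principle, already for $g(u,y)=uy$ and a two-state Markov chain (Theorem~\ref{thm:failure} and Corollary~\ref{cor:iff}). For $d=1$ and $Q=\id$, fractional averaging therefore holds if and only if $H>\frac34$.

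When \eqref{eq:threshold} fails, both equations are singular. We give them their usual meaning: mollify the noise at scale $\delta$, subtract $C_\delta\,g\,\partial_ug$ with a constant $C_\delta$ that does not depend on the environment, and let $\delta\to0$.

\medskip
{\bf C.} Our main result is the correct averaging principle past the threshold. The obstruction is the deterministic drift
\begin{equation}\label{eq:intro_Lambda}
\Lambda_\eps(u)=\int_0^1\kappa(r)\,\E\Big[\partial_ug(u,Y_{r/\eps})\big(g(u,Y_0)-g(u,Y_{r/\eps})\big)\Big]\,dr .
\end{equation}
It arises because the noise interacts with its own past through the heat kernel, and the environment has moved in the meantime. Theorem~\ref{thm:renormalised} states that if $\Lambda_\eps(u)$ is subtracted from the right-hand side of \eqref{eq:intro}, then the solution converges in probability to $\bar u$. It applies to exponentially mixing diffusions, to finite Markov chains, and to fractional Ornstein--Uhlenbeck processes with Hurst parameter in $(1-b,b)$.

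Suppose that $\kappa(r)\sim\cc\,r^{b-2}$ with $b<1$ and that $Y$ is Markov with generator $-\mathcal L$. Then
\begin{equation}\label{eq:intro_Sigma}
\eps^{1-b}\Lambda_\eps(u)\longrightarrow\Sigma(u)=\cc\,\Gamma(b-1)\,\big\langle g(u,\cdot),\mathcal L^{1-b}\partial_ug(u,\cdot)\big\rangle_{L^2(\pi)} .
\end{equation}
At $b=1$ the divergence is logarithmic. If the drift is not removed, it dominates: on the time scale $\eps^{1-b}$, the solution started from a constant follows the ODE $\dot v=\Sigma(v)$.

The restriction on the memory of the environment cannot be relaxed to include the endpoint. When its Hurst parameter equals $b$, the fluctuations of the drift survive and the limit equation acquires a second, independent fBm (Theorem~\ref{thm:critical}).

\medskip
{\bf D.} The proofs do not use a sewing argument. We condition on $Y$, so that the equation is driven by Gaussian fields $a(t)\xi$ with bounded, rapidly oscillating amplitudes $a$. These fields are not stationary, and no modulus of continuity of $a$ is uniform in $\eps$. However, their covariance is dominated by a fixed measure. We show that this alone controls the model of the equation in the sense of \cite{Hai14}, provided that the counterterm is the conditional expectation of the singular product. The resulting solution is continuous in $a$ for the weak-$*$ topology of $L^\infty$ (Theorem~\ref{thm:stability}). This step uses no ergodicity.

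The conditional counterterm is non-local in time. Its difference from $C_\delta\,g\,\partial_ug$ is a random drift with mean $\Lambda_\eps$, and the whole averaging problem reduces to an ergodic theorem for this drift in a negative H\"older norm (\S\ref{sec:ergodic}).

\medskip
{\bf E.} To our knowledge, \cite{LS22} is the closest earlier result. It allows general analytic semigroups and covariances that are not translation invariant, so it is not contained in ours. In \cite{PSX24,LLPX25} the coefficient of the fractional noise in the slow equation does not depend on the fast variable. In finite dimensions, fractional environments are treated in \cite{LS22b} and fluctuations in \cite{LPSY25}. A fractional power of the generator as in \eqref{eq:intro_Sigma} first appeared in \cite{HL22}, for SDEs under a diffusive rescaling. Comparing exponents, spatial roughness lowers the effective Hurst parameter from $H$ to $H-\frac\alpha4$.

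Without an environment, $H=\frac34$ is the known limit of the Stratonovich theory \cite{HN09}; for the renormalised equation see \cite{Dey16,HP15,Dey26}. The general convergence theorems for models \cite{CH16,HS24,BSS25} assume stationary noise and do not give the uniformity needed here. Our deterministic input comes from \cite{Hai14,HP15}. We also borrow the vector field valued drivers of \cite{KM17,HL22}, the negative H\"older norms of \cite{HL20,LS22}, and the use of the maximum principle from \cite{CFG17}. Different mechanisms by which oscillations create a drift or a new noise are found in \cite{PP12,Hai24}.

We do not treat feedback from $u^\eps$ to $Y$, or the range $b\le\frac12$. Convergence is proved up to the explosion time of the limit, whose finiteness is a separate question; see \cite{ES26} for a priori bounds.

\section{Pathwise Solutions}\label{sec:pathwise}

\subsection{Preliminaries}

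We identify functions on $\T^d=\R^d/\mathbb Z^d$ with periodic functions on $\R^d$. For $z=(t,x)$ put $|z|=|t|^{1/2}\vee|x|$, and let $B(z,r)$ be the corresponding ball. All radii below are bounded by a fixed constant. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $P$ is the heat kernel of $\R^d$. We fix $T>0$ and an initial condition $u_0\in\C(\T^d)$.

\begin{condition}\label{cond:noise}
We have $H\in(\frac12,1)$, and $Q$ is the convolution with an even, positive definite signed measure $\q$ on $\T^d$. For some $\alpha\in[0,4H-1)$, the total variation $|\q|$ gives mass $\lesssim r^{d-\alpha}$ to every ball of radius $r\le1$. The noise $\xi$ is centred Gaussian with covariance $\gamma(t-t')\q(x-x')$, where $\gamma(t)=H(2H-1)|t|^{2H-2}$.
\end{condition}

This condition is in force throughout. It covers all translation invariant trace-class $Q$ (with $\alpha=0$), and, subject to $\alpha<4H-1$, the operators $(1-\Delta)^{-s}$ with $0\le s<\frac d2$ (with $\alpha=d-2s$). With $b=2H-\frac\alpha2$ it gives
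\[
0\le\kappa(r)=\gamma(r)\int P(r,x)\,\q(dx)\lesssim r^{b-2},\qquad r\in(0,1).
\]
Since $\int_0^1r^{2H-2}e^{-\lambda r}dr\asymp(1+\lambda)^{1-2H}$ for $\lambda\ge0$, \eqref{eq:threshold} is equivalent to $\kappa\in L^1(0,1)$.

Let $\rho(t,x)=\rho^0(t)\rho^1(x)$ be a smooth, even, compactly supported probability density, and $\rho_\delta$ its parabolic rescaling. Put $\xi_\delta=\rho_\delta*\xi$ and $\xi_0=\xi$. The covariance of $\xi_\delta$ is a product $\gamma_\delta(t)\q_\delta(x)$, and $\gamma_\delta\lesssim\gamma$. The function $G_\delta=\gamma_\delta|\q_\delta|$ satisfies
\begin{equation}\label{eq:ball}
\int_{B(z,r)}G_\delta\lesssim r^{4H-2}r^{d-\alpha}=r^{d+2b-2},
\end{equation}
uniformly in $z$ and $\delta\in(0,1]$.

As in \cite[Lemma 5.5]{Hai14}, write $P$ as the sum of a smooth function and $K=\sum_\ell K_\ell$. Here $\ell$ runs over $1,\frac12,\frac14,\dots$, the kernel $K_\ell$ is supported in $B(0,\ell)\cap\{t\ge0\}$, and $|\partial^nK_\ell|\lesssim\ell^{-d-|n|}$ with time derivatives counted twice. For $r\in(0,1)$ and $\delta\in[0,1]$ put
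\[
\kappa_\delta(r)=\gamma_\delta(r)\int P(r,x)\,\q_\delta(dx),\qquad m_\delta(r)=\gamma_\delta(r)\int(K-P)(r,x)\,\q_\delta(dx).
\]
Both are continuous in $\delta$ for fixed $r$, and $\kappa_0=\kappa$. Using Fourier series for the first bound, we have
\begin{equation}\label{eq:kdelta}
0\le\kappa_\delta\lesssim\kappa,\qquad|m_\delta|\lesssim\gamma .
\end{equation}

\subsection{Equations with a Variable Amplitude}

Fix $L\ge\|u_0\|_\infty$ and exponents $\frac12<\beta<\theta<\frac23$ with $\theta\le b$. We expand the dependence on $u$ in the functions
\[
\sigma_i(u)=i^{-8}\sin\Big(\frac{i\pi(u+L)}{2L}\Big),\qquad i\ge1 .
\]
They vanish at $\pm L$, and $\sum_i\|\sigma_i\|_{\C^6}<\infty$. By integration by parts, every $\phi\in\C_c^\infty(-L,L)$ equals $\sum_i\phi_i\sigma_i$ on $[-L,L]$, with
\begin{equation}\label{eq:coeff}
\phi_i=i^{-2}\int\phi^{(10)}(u)\,e_i(u)\,du,\qquad\sup_i\|e_i\|_\infty<\infty,
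\end{equation}
for functions $e_i$ independent of $\phi$. If $\eta$ is the derivative of a continuous function on $\R$, let $|\eta|_\theta=\sup_{s<t}|t-s|^{-\theta}\big|\int_s^t\eta\big|$.

\begin{definition}
For $A>0$, let $\K_A$ be the set of sequences $(a,\eta)=(a_i,\eta_i)_{i\ge1}$ with
\[
\|a_i\|_{L^\infty(\R)}+|\eta_i|_\theta\le Ai^{-2}.
\]
It carries the topology of pointwise convergence of the primitives $\int_0^ta_i$ and $\int_0^t\eta_i$. A triple $(a,\eta,\delta)\in\K_A\times[0,1]$ is \emph{regular} if $\delta>0$ and $\sup_i\|\eta_i\|_\infty<\infty$.
\end{definition}

The space $\K_A$ is compact and metrisable, and on each $a_i$ its topology is the weak-$*$ topology. Mollifying $\eta$ shows that regular triples are dense. We identify $(a,\eta)$ with $g(t,u)=\sum_ia_i(t)\sigma_i(u)$ and $\eta(t,u)=\sum_i\eta_i(t)\sigma_i(u)$. For a regular triple consider
\begin{equation}\label{eq:wick}
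\partial_tu=\Delta u+g(t,u)\xi_\delta-\partial_ug(t,u)\int_0^1(\kappa_\delta+m_\delta)(r)\,g(t-r,u)\,dr+\eta(t,u),\qquad u(0)=u_0 .
\end{equation}
The nonlinearity is Lipschitz in $u$ and vanishes at $\pm L$. There is thus a unique mild solution, and $|u|\le L$ by the comparison principle. Put
\[
\zeta_i(z)=a_i(t)\xi_\delta(z),\qquad V_j=K*\zeta_j,\qquad c_{ij}(z)=\E\big[\zeta_i(z)V_j(z)\big].
\]
The counterterm in \eqref{eq:wick} is then $\sum_{i,j}c_{ij}\,\sigma_i'(u)\sigma_j(u)$.

\subsection{The Model and Pathwise Well-Posedness}

We use the terminology of \cite{Hai14}. Introduce symbols $\Xi_i$ of degree $\beta-2$ and $\Theta_i$ of degree $2\beta-2$, spatial monomials $X_l$ of degree $1$, and an integration map $\I$ that raises degrees by $2$. Let
\begin{align*}
\mathcal U&=\big\{1,\ \I\Xi_j,\ X_l,\ \I\Theta_j,\ \I\Xi_j\,\I\Xi_k,\ \I(\Xi_j\I\Xi_k)\big\},\\
\mathcal W&=\big\{\Xi_i\tau:\tau\in\mathcal U\big\}\cup\big\{\Theta_i,\ \Theta_i\I\Xi_j\big\}.
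\end{align*}
Since $\frac12<\beta<\frac23$, these are the symbols of degree below $\frac32$ in the expansion of the solution, and those of negative degree on the right-hand side of the equation. Each homogeneous subspace is the $\ell^1$-span of its symbols. The general theory of \cite{Hai14} allows such Banach spaces, and the norms of a model are then suprema over the indices.

For a base point $w$ put $V_j^w=V_j-V_j(w)$ and
\[
J^wF(z)=K*F(z)-K*F(w)-(x_z-x_w)\cdot\nabla K*F(w).
\]
A regular triple defines a model $\Z=(\Pi,\Gamma)$ as follows. Let $\Pi_w$ act on polynomials as usual, and set
\[
\Pi_w\Xi_i=\zeta_i,\qquad\Pi_w\Theta_i=\eta_i,\qquad\Pi_w\I\Xi_j=V_j^w,\qquad\Pi_w\I\tau=J^w\Pi_w\tau\quad(\tau=\Theta_j,\ \Xi_j\I\Xi_k).
\]
We let $\Pi_w$ be multiplicative, with three exceptions:
\begin{equation}\label{eq:model}
\begin{aligned}
\Pi_w(\Xi_i\I\Xi_j)&=\zeta_iV_j^w-c_{ij},\\
\Pi_w(\Xi_i\I\Xi_j\I\Xi_k)&=\zeta_iV_j^wV_k^w-c_{ij}V_k^w-c_{ik}V_j^w,\\
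\Pi_w\big(\Xi_i\I(\Xi_j\I\Xi_k)\big)&=\zeta_i\,J^w(\zeta_jV_k^w-c_{jk})-c_{ij}V_k^w .
\end{aligned}
\end{equation}
For a second base point $w'$ we have $V_j^w=V_j^{w'}+V_j^w(w')$, and both
\[
(\Pi_w-\Pi_{w'})\I\Theta_j\qquad\text{and}\qquad(\Pi_w-\Pi_{w'})\I(\Xi_j\I\Xi_k)-V_k^w(w')V_j^{w'}
\]
are affine functions of $x$. These relations define $\Gamma_{w'w}$ on the integrated symbols. It fixes $\Xi_i$ and $\Theta_i$, and we extend it multiplicatively. Substitution in \eqref{eq:model} gives $\Pi_{w'}\Gamma_{w'w}=\Pi_w$. The remaining symbols $\I\tau$, $\tau\in\mathcal W$, are added by the extension theorem \cite[Theorem 5.14]{Hai14}.

We need the following deterministic criterion. Let $\varphi$ be a compactly supported wavelet scaling function of class $\C^N$ with $N$ large, and let $\varphi_w^\lambda$ be its $L^1$-normalised parabolic rescaling centred at $w$. Set
\begin{equation}\label{eq:star}
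\|\Z\|_*=\sup_{\tau,\lambda,w}\lambda^{-|\tau|}\big|\Pi_w\tau(\varphi_w^\lambda)\big| .
\end{equation}
Here $\tau\in\mathcal W$, $\lambda\le1$ is dyadic, and $w$ runs over the parabolic grid of mesh $\lambda$ in a sufficiently large compact set. Define $\|\Z;\Z'\|_*$ likewise from $\Pi-\Pi'$. Then the norm of $\Z$ is bounded by a polynomial in $\|\Z\|_*$, and the distance between $\Z$ and $\Z'$ is at most $\|\Z;\Z'\|_*$ times a polynomial in $\|\Z\|_*+\|\Z'\|_*$. This follows from Proposition 3.32 and Theorem 5.14 of \cite{Hai14} by induction on the number of noises, as in the proof of Theorem 10.7 there. No stationarity is involved.

\begin{proposition}\label{prop:pathwise}
Let $\mathscr M$ be the closure of the set of models obtained from regular triples and realisations of the noise. There is a continuous map $\mathscr M\to\C([0,T]\times\T^d)$ which sends each such model to the solution of \eqref{eq:wick}.
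\end{proposition}

\begin{proof}
Let $\mathcal P$ be the lift of the heat operator from \cite[\S7]{Hai14}. In the space $\D^{3/2,0}$ of singular modelled distributions with values in the span of $\mathcal U$, consider
\[
U=\mathcal P\big(\1_{t>0}F(U)\big)+e^{t\Delta}u_0,\qquad F(U)=\sum_i\hat\sigma_i(U)(\Xi_i+\Theta_i),
\]
where symbols of positive degree are discarded in $F$. We use the bounds on products and compositions in \cite[Propositions 6.12 and 6.13]{Hai14} and \cite[\S3]{HP15}. They show that the $i$th summand maps $\D^{3/2,0}$ to $\D^{\beta-1/2,\beta-2}$ and is locally Lipschitz in $U$ and in the model, with constants $O(\|\sigma_i\|_{\C^6})$. Hence $F$ has the same properties.

The exponents satisfy $0<\beta-\frac12$, $\frac32<(\beta-\frac12)+2$ and $\beta-2>-2$, which are the hypotheses of the fixed point theorem \cite[Theorem 7.8]{Hai14}. It gives a unique solution on a time interval that depends only on $L$ and on a bound for the model. The coefficient $u$ of $1$ in $U$ is a continuous function, and in the supremum norm it depends continuously on the model and on $u_0$.

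Suppose the model comes from a regular triple. Then all $\Pi_w\tau$ are locally bounded functions, uniformly in $w$ and in the indices. So $z\mapsto(\Pi_zF(U)(z))(z)$ satisfies the bound that characterises the reconstruction of $F(U)$. The coefficient of $\I\Xi_j$ in $U$ is $\sigma_j(u)$. Moreover, $(\Pi_z\tau)(z)$ equals $\zeta_i$, $\eta_i$ and $-c_{ij}$ for $\tau=\Xi_i$, $\Theta_i$ and $\Xi_i\I\Xi_j$, and it vanishes for all other $\tau\in\mathcal W$. Thus $u$ solves \eqref{eq:wick}, and $|u|\le L$. By continuity this bound holds on all of $\mathscr M$. We can therefore restart with time steps of a fixed length until we reach $T$.
\end{proof}

\section{Uniform $L^p$-Estimates}\label{sec:Lp}

In this section the triple $(a,\eta,\delta)$ is deterministic and, until \S\ref{sec:stab}, regular. Each symbol $\Xi_i$ or $\Theta_i$ contributes a factor $Ai^{-2}$ to every bound. We suppress these factors, so that $|\E\zeta_i(z)\zeta_j(z')|\le G_\delta(z-z')$. By \eqref{eq:ball}, $G_\delta$ has mass $\lesssim r^{d+2\theta-2}$ on each ball of radius $r$. Nothing else about $a$ enters the estimates.

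\subsection{Wick Products with Dominated Covariance}

\begin{lemma}\label{lem:wick}
Let $n\le3$. Suppose that $|\Psi|\le1$ and that $\Psi(z_1,\dots,z_n)$ vanishes unless, for each $j$, the point $z_j$ lies in a ball of radius $r_j$ whose centre depends only on $z_1,\dots,z_{j-1}$. Then
\[
\Big\|\int\Psi(z_1,\dots,z_n)\,\wick{\zeta_{i_1}(z_1)\cdots\zeta_{i_n}(z_n)}\,dz\Big\|_2\lesssim\prod_{j=1}^nr_j^{d+\theta}.
\]
\end{lemma}

\begin{proof}
The second moment is at most $n!\iint|\Psi(z)\Psi(z')|\prod_jG_\delta(z_j-z_j')\,dz\,dz'$. Integrate out the pairs $(z_j,z_j')$ in the order $j=n,\dots,1$. Each pair ranges over two balls of radius $r_j$ and contributes $r_j^{d+2}r_j^{d+2\theta-2}$.
\end{proof}

Put $V_j^\ell=K_\ell*\zeta_j$ and $\tilde V_j^\ell=V_j^\ell-V_j^\ell(0)$, and define
\[
\nu_\ell(r)=\ell^\theta\big(1\wedge\tfrac r\ell\big),\qquad\mu_\ell(r)=\ell^2(\ell\vee r)^{2\theta-4}.
\]
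Summing geometric series over dyadic $\ell$ gives
\begin{equation}\label{eq:sums}
\sum_\ell\nu_\ell(r)\lesssim r^\theta,\qquad\sum_\ell\mu_\ell(r)\lesssim r^{2\theta-2},\qquad\sum_\ell\mu_\ell(r)\big(1\wedge\tfrac{r'}\ell\big)\lesssim r^{2\theta-2}\big(1\wedge\tfrac{r'}r\big).
\end{equation}
The kernels satisfy
\begin{equation}\label{eq:K1}
|K_\ell(z-z'')-K_\ell(z'-z'')|\lesssim\ell^{-d}\Big(1\wedge\frac{|z-z'|}\ell\Big)\big(\1_{B(z,\ell)}+\1_{B(z',\ell)}\big)(z'').
\end{equation}
Hence $\|V_j^\ell(z)-V_j^\ell(z')\|_2\lesssim\nu_\ell(|z-z'|)$. Likewise, a factor $\tilde V^\ell_j(z)$ inside a Wick product contributes $\nu_\ell(|z|)$ to the bound of Lemma~\ref{lem:wick}.

If $\mathcal B$ and $\mathcal B'$ are balls of radii $r$ and $2\ell$, integrating over the larger one first gives
\begin{equation}\label{eq:twoballs}
\frac{\ell^{-d}}{|\mathcal B|}\int_{\mathcal B}\int_{\mathcal B'}G_\delta(z-z')\,dz'\,dz\lesssim\mu_\ell(r).
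\end{equation}
Put $e_{ij}^\ell(z)=\E[\zeta_i(z)V_j^\ell(0)]$. It follows that, for every $z'$,
\begin{equation}\label{eq:avg}
\frac1{|\mathcal B|}\int_{\mathcal B}|e^\ell_{ij}|\lesssim\mu_\ell(r),\qquad
\frac1{|\mathcal B|}\int_{\mathcal B}\big|\E[\zeta_i(z)\tilde V_j^\ell(z')]\big|\,dz\lesssim\mu_\ell(r)\Big(1\wedge\frac{|z'|}\ell\Big).
\end{equation}
We also have $\int|K_\ell|G_\delta\lesssim\ell^{2\theta-2}$, which bounds $c^\ell_{ij}=\E[\zeta_iV_j^\ell]$. Finally, if $\psi$ is supported in a ball of radius $r$, integration by parts in time gives
\begin{equation}\label{eq:eta}
|\eta_i(\psi)|\lesssim r^{d+2\theta}\big(\|\psi\|_\infty+r^2\|\partial_t\psi\|_\infty\big).
\end{equation}

\subsection{Estimates on the Model}

A symbol $\tau\in\mathcal W$ contains at most two integrations. Expand each kernel as $\sum_\ell K_\ell$, and each counterterm accordingly as $\sum_\ell c^\ell_{ij}$. This gives
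\[
\Pi_w\tau(\varphi_w^\lambda)=\sum_{\boldsymbol\ell}T_{\boldsymbol\ell},
\]
where $\boldsymbol\ell$ assigns a scale to each integration.

\begin{proposition}\label{prop:model}
There are numbers $M_{\boldsymbol\ell}(\lambda)$, independent of $w$ and of the regular triple, such that
\[
\|T_{\boldsymbol\ell}\|_2\lesssim M_{\boldsymbol\ell}(\lambda),\qquad\sum_{\boldsymbol\ell}M_{\boldsymbol\ell}(\lambda)\lesssim\lambda^{|\tau|+\theta-\beta}.
\]
\end{proposition}

\begin{proof}
The hypotheses are translation invariant, so let $w=0$. Changing $\lambda$ by a constant factor, we may assume that $\phi=\varphi_0^\lambda$ is supported in $B(0,\lambda)$. In Lemma~\ref{lem:wick} it contributes $\lambda^{-d-2}\lambda^{d+\theta}=\lambda^{\theta-2}$. We show that the sum is bounded by $\lambda$ to the degree of $\tau$ computed with $\theta$ in place of $\beta$.

The kernel of $J^0$ at scale $\ell$ is $\tilde K_\ell(z,z')=K_\ell(z-z')-K_\ell(-z')-x\cdot\nabla K_\ell(-z')$. For $|z|\le\lambda$, Taylor's formula gives
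\begin{equation}\label{eq:K2}
\tilde K_\ell(z,z')=\1_{\ell<\lambda}K_\ell(z-z')+N_\ell(z,z'),\qquad|N_\ell|\lesssim\omega_\ell\,\ell^{-d}\1_{|z'|\le2\ell},\qquad\omega_\ell=\frac\lambda\ell\wedge\frac{\lambda^2}{\ell^2}.
\end{equation}
The same bound holds for $\ell^2\partial_{t'}N_\ell$. Note that $\1_{\ell<\lambda}\le\omega_\ell$. Since $1<2\theta<2$,
\begin{equation}\label{eq:omega}
\sum_\ell\omega_\ell\ell^{2\theta}\lesssim\lambda^{2\theta}.
\end{equation}

\textbf{Step 1: At most one Gaussian factor.} The symbols $\Xi_i$, $\Xi_iX_l$ and $\Theta_i$ give $\lambda^{\theta-2}$, $\lambda^{\theta-1}$ and $\lambda^{2\theta-2}$. For $\Xi_i\I\Theta_j$, \eqref{eq:eta} gives $|\eta_j(\tilde K_\ell(z,\cdot))|\lesssim\omega_\ell\ell^{2\theta}$, so $\|T_\ell\|_2\lesssim\lambda^{\theta-2}\omega_\ell\ell^{2\theta}$.

For $\Theta_i\I\Xi_j$, the variable $T_\ell$ is $\zeta_j$ tested against $z'\mapsto\eta_i\big(\phi\,(K_\ell(\cdot-z')-K_\ell(-z'))\big)$. If $\ell\ge\lambda$, apply \eqref{eq:eta} at scale $\lambda$. If $\ell<\lambda$, apply it at scale $\ell$ to the first term and at scale $\lambda$ to the second. We obtain
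\[
\|T_\ell\|_2\lesssim\lambda^{2\theta-2}\nu_\ell(\lambda)+\1_{\ell<\lambda}\lambda^{\theta-2}\ell^{2\theta}.
\]
For both symbols the sum over $\ell$ is $\lesssim\lambda^{3\theta-2}$.

\textbf{Step 2: The symbols $\Xi_i\I\Xi_j$ and $\Xi_i\I\Xi_j\I\Xi_k$.} By Wick's theorem, the integrands are $\wick{\zeta_i\tilde V_j^\ell}-e^\ell_{ij}$ and
\[
\wick{\zeta_i\tilde V_j^\ell\tilde V_k^{\ell'}}+\zeta_i\,\E\big[\tilde V_j^\ell\tilde V_k^{\ell'}\big]-e_{ij}^\ell\tilde V_k^{\ell'}-e_{ik}^{\ell'}\tilde V_j^\ell .
\]
Lemma~\ref{lem:wick}, \eqref{eq:avg} and Minkowski's inequality give the respective bounds
\[
\lambda^{\theta-2}\nu_\ell(\lambda)+\mu_\ell(\lambda),\qquad
\lambda^{\theta-2}\nu_\ell(\lambda)\nu_{\ell'}(\lambda)+\mu_\ell(\lambda)\nu_{\ell'}(\lambda)+\mu_{\ell'}(\lambda)\nu_\ell(\lambda).
\]
By \eqref{eq:sums} their sums are $\lesssim\lambda^{2\theta-2}$ and $\lesssim\lambda^{3\theta-2}$.

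\textbf{Step 3: The symbol $\Xi_i\I(\Xi_j\I\Xi_k)$.} Here
\[
T_{\ell,\ell'}=\int\phi(z)\Big[\zeta_i(z)\int\tilde K_\ell(z,z')\big(\zeta_j\tilde V_k^{\ell'}-c_{jk}^{\ell'}\big)(z')\,dz'-c_{ij}^\ell(z)\tilde V_k^{\ell'}(z)\Big]dz .
\]
Wick's theorem produces a term in the third chaos and three contractions. We check that each has sum $\lesssim\lambda^{3\theta-2}$.

\emph{The third chaos.} By Lemma~\ref{lem:wick} and \eqref{eq:K2}, its norm is
\[
\lesssim\lambda^{\theta-2}\ell^\theta\big(\1_{\ell<\lambda}\nu_{\ell'}(\lambda)+\omega_\ell\nu_{\ell'}(\ell)\big).
\]
Sum over $\ell'$ with \eqref{eq:sums}, and then over $\ell$ with \eqref{eq:omega}.

\emph{The contraction of $j$ and $k$.} Together with $c_{jk}^{\ell'}$ it leaves $-e_{jk}^{\ell'}(z')$. By \eqref{eq:avg}, the integral over $z'$ is $\lesssim\omega_\ell\ell^2\mu_{\ell'}(\ell)$. The norm is therefore $\lesssim\lambda^{\theta-2}\omega_\ell\ell^2\mu_{\ell'}(\ell)$, which is summed in the same way.

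\emph{The contraction of $i$ and $k$.} This is $\zeta_j$ tested against
\[
z'\mapsto\int\phi(z)\tilde K_\ell(z,z')\,\E\big[\zeta_i(z)\tilde V_k^{\ell'}(z')\big]\,dz .
\]
Use \eqref{eq:avg} on $B(z',\ell)$ for the first part of \eqref{eq:K2}, and on $B(0,\lambda)$ for the second. The norm is
\[
\lesssim\1_{\ell<\lambda}\lambda^{\theta-2}\ell^2\mu_{\ell'}(\ell)+\omega_\ell\ell^\theta\mu_{\ell'}(\lambda)\big(1\wedge\tfrac\ell{\ell'}\big).
\]
The first term was treated above. The sum of the second over $\ell'$ is $\lesssim\lambda^{2\theta-2}\omega_\ell\ell^\theta(1\wedge\frac\ell\lambda)$, and $\sum_\ell\omega_\ell\ell^\theta(1\wedge\frac\ell\lambda)\lesssim\lambda^\theta$.

\emph{The contraction of $i$ and $j$.} We group it with $c_{ij}^\ell$. By \eqref{eq:twoballs} and Minkowski's inequality, the part involving $N_\ell$ has norm $\lesssim\omega_\ell\mu_\ell(\lambda)\nu_{\ell'}(\ell)$. Its sum is
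\[
\lesssim\sum_{\ell<\lambda}\lambda^{2\theta-3}\ell^{1+\theta}+\sum_{\ell\ge\lambda}\lambda^2\ell^{3\theta-4}\lesssim\lambda^{3\theta-2}.
\]
For $\ell\ge\lambda$ only the counterterm remains. Its norm is $\lesssim\ell^{2\theta-2}\nu_{\ell'}(\lambda)$, which has the required sum. For $\ell<\lambda$ what remains is
\[
\iint\phi(z)K_\ell(z-z')\,\E[\zeta_i(z)\zeta_j(z')]\,\big(V_k^{\ell'}(z')-V_k^{\ell'}(z)\big)\,dz\,dz' .
\]
If $\ell'\ge\lambda$, its norm is $\lesssim\ell^{2\theta-2}\nu_{\ell'}(\ell)=\ell^{2\theta-1}(\ell')^{\theta-1}$. If $\ell'<\lambda$, we write it as $\zeta_k(\psi)$ with $\psi$ supported in $B(0,3\lambda)$. To bound $\psi$, insert \eqref{eq:K1}. One of the variables $z,z'$ is then confined to a ball of radius $\ell'$, and the integral over the other is $\lesssim\ell^{2\theta-2}$. Hence
\[
|\psi|\lesssim\lambda^{-d-2}\,\ell^{2\theta-2}\,(\ell')^2\,\frac\ell{\ell'},\qquad\|\zeta_k(\psi)\|_2\lesssim\lambda^{\theta-2}\ell^{2\theta-1}\ell' .
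\]
In both ranges the sum over $\ell'$ is $\lesssim\lambda^{\theta-1}\ell^{2\theta-1}$. As $\theta>\frac12$, the sum over $\ell<\lambda$ is $\lesssim\lambda^{3\theta-2}$.
\end{proof}

\subsection{Stochastic Stability}\label{sec:stab}

The next lemma is the source of fractional averaging. It is false for $H=\frac12$.

\begin{lemma}\label{lem:weak}
Equip the unit ball of $L^\infty(\R)$ with the weak-$*$ topology. For $s$ large and every $p<\infty$, the map $(a,\delta)\mapsto a\xi_\delta$, where $\delta\in[0,1]$, is continuous with values in $L^p(\Omega;H^{-s}_{\rm loc})$.
\end{lemma}

\begin{proof}
For a test function $\phi$ we have $a\xi_\delta(\phi)=\xi(\psi)$ with $\psi=\rho_\delta*(a\phi)$, and
\[
\E|\xi(\psi)|^2=c_H\sum_{n\in\mathbb Z^d}\hat\q(n)\int_\R|\omega|^{1-2H}|\hat\psi(\omega,n)|^2\,d\omega .
\]
The coefficients $\hat\q(n)$ are bounded, and each $\hat\psi(\omega,n)$ is continuous in $(a,\delta)$. Both $\sup_\omega|\hat\psi(\omega,n)|^2$ and $\int|\hat\psi(\omega,n)|^2d\omega$ are bounded by a fixed summable sequence in $n$. The weight $|\omega|^{1-2H}$ is locally integrable and vanishes at infinity. So $a\xi_\delta(\phi)$ is continuous in $L^2(\Omega)$: bounded frequencies are handled by dominated convergence, and large ones are uniformly negligible.

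By Lemma~\ref{lem:wick}, $\|a\xi_\delta(\phi)\|_2\lesssim\|\phi\|_\infty$ for $\phi$ supported in a fixed compact set. Multiplying by a cut-off and expanding in a Fourier series gives continuity in $L^2(\Omega;H^{-s}_{\rm loc})$. Gaussian moments are equivalent, which proves the claim.
\end{proof}

\begin{theorem}[Weak-$*$ stability]\label{thm:stability}
The map that sends a regular triple to the solution of \eqref{eq:wick} has a unique extension
\[
\sS:\K_A\times[0,1]\to L^0\big(\Omega;\C([0,T]\times\T^d)\big)
\]
that is continuous for convergence in probability.
\end{theorem}

\begin{proof}
Take a sequence of regular triples that converges in $\K_A\times[0,1]$, with models $\Z^n$. It suffices to show that $\Z^n$ is Cauchy in probability. Indeed, the solutions then converge by Proposition~\ref{prop:pathwise}, and regular triples are dense.

Each $T_{\boldsymbol\ell}$ is a finite sum of pairings of a fixed function in $\C^N_c$ with a tensor product of factors $\zeta_i$, $\eta_i$ and $\E[\zeta_i\otimes\zeta_j]$, in at most three variables. These factors converge in negative Sobolev spaces, by Lemma~\ref{lem:weak} and the definition of $\K_A$. Taking $N\ge3s$, we see that $T_{\boldsymbol\ell}$ converges in $L^2$. Proposition~\ref{prop:model} and dominated convergence show that $\Pi^n_w\tau(\varphi_w^\lambda)$ converges in $L^2$. It belongs to the chaoses of order at most three, so it converges in every $L^p$.

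Now bound the $p$th power of the supremum in \eqref{eq:star} by the sum of $p$th powers. The expectation of the term $(\tau,\lambda,w)$ is $\lesssim A_\tau^p\lambda^{p(\theta-\beta)}$, where $A_\tau$ is the product of the suppressed factors $Ai^{-2}$. We have $\sum_\tau A_\tau^p<\infty$, and there are $O(\lambda^{-d-2})$ grid points at scale $\lambda$. If $p(\theta-\beta)>d+2$, then $\sup_n\E\|\Z^n\|_*^p<\infty$, and $\E\|\Z^n;\Z^{n'}\|_*^p\to0$ by dominated convergence.
\end{proof}

The extensions for different $A$ agree. We choose a jointly measurable version of $\sS$, so that it can be evaluated at random coefficients independent of $\xi$. We call a family of such coefficients \emph{tight} if the probability of $(a,\eta)\notin\K_A$ tends to zero as $A\to\infty$, uniformly over the family.

\begin{corollary}\label{cor:random}
For a tight family of coefficients, the laws of $\sS(a,\eta,\delta)$, $\delta\in[0,1]$, are tight. Suppose further that $\delta_n\to\delta$ and that the primitives of a tight sequence $(a^n,\eta^n)$ converge to those of $(a,\eta)$, in probability at each time or in finite dimensional distributions. Then $\sS(a^n,\eta^n,\delta_n)\to\sS(a,\eta,\delta)$ in probability or in law, respectively.
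\end{corollary}

\begin{proof}
Condition on the coefficients. On the compact set $\K_A\times[0,1]$ the map $\sS$ is uniformly continuous, and its image is compact. This gives the claims up to events whose probability vanishes as $A\to\infty$.
\end{proof}

We shall verify tightness as follows. Let $g(t,u)$ and $\eta(t,u)$ be smooth in $u$ and compactly supported in $|u|<L$, and let $\eta$ vanish for $t\notin[0,T]$. Suppose that, uniformly over the family and in $u$, for some $h>\theta$ and all $p$,
\begin{equation}\label{eq:tight}
|\partial_u^{10}g|\lesssim1,\qquad\Big\|\int_s^t\partial_u^{10}\eta(t',u)\,dt'\Big\|_p\lesssim|t-s|^h .
\end{equation}
Kolmogorov's criterion bounds $\E\int|\partial_u^{10}\eta(\cdot,u)|_\theta\,du$, so the family is tight by \eqref{eq:coeff}. By the same formula, convergence of the primitives can be checked on $\partial_u^{10}g$ and $\partial_u^{10}\eta$ for each fixed $u$.

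\section{Averaging the Counterterm}\label{sec:ergodic}

From now on $Y$ is a measurable process, independent of $\xi$, with values in a complete separable metric space $\Y$. The functions $f,g:\R\times\Y\to\R$ are smooth in $u$. Each of their $u$-derivatives, including the zeroth, is bounded and Lipschitz in $y$, locally uniformly in $u$. Estimates in this section are locally uniform in $u$.

\subsection{Quantitative Ergodic Theorem}

For bounded Lipschitz functions $\phi,\psi$ on $\Y$ put
\[
Z_r(t)=\phi(Y_t)\big(\psi(Y_{t-r})-\psi(Y_t)\big).
\]

\begin{definition}\label{def:ergodic}
The process $(Y_t)_{t\in\R}$ satisfies the \emph{two-point ergodic condition} with exponent $h\in(\frac12,1)$ if it is stationary and ergodic, and if for all $p\ge2$ and $r,t>0$
\begin{equation}\label{eq:ergodic}
|\E Z_r(0)|\lesssim r^{1-h},\qquad\Big\|\int_0^t\big(Z_r(s)-\E Z_r(s)\big)\,ds\Big\|_p\lesssim t^hr^{1-h}.
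\end{equation}
The constants depend only on $p$ and on the bounded Lipschitz norms of $\phi$ and $\psi$.
\end{definition}

The second bound is invariant under the time change $Y\mapsto Y_{\cdot/\eps}$. Let $Z_r(t,u)$ be the process obtained from $\phi=\partial_ug(u,\cdot)$ and $\psi=g(u,\cdot)$, and let $R_r(u)$ be its mean. For $\delta\in[0,1]$ define
\begin{equation}\label{eq:LambdaD}
\begin{aligned}
\Lambda_{\eps,\delta}(u)&=\int_0^1\kappa_\delta(r)R_{r/\eps}(u)\,dr,\\
D^{\eps,\delta}(t,u)&=\int_0^1\kappa_\delta(r)\big(Z_{r/\eps}(t/\eps,u)-R_{r/\eps}(u)\big)\,dr .
\end{aligned}
\end{equation}
Then $\Lambda_{\eps,0}$ is the drift $\Lambda_\eps$ of \eqref{eq:intro_Lambda}. For $\delta=0$ we define $D^{\eps,\delta}$ through its time integrals, integrating in $t$ before $r$.

\begin{lemma}\label{lem:ergodic}
Assume the two-point ergodic condition with $h<b$. For all $n\ge0$ and $p\ge2$:
\begin{enumerate}
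\item $\big\|\int_s^t\partial_u^nD^{\eps,\delta}\big\|_p\lesssim|t-s|^h$, uniformly in $\eps$ and $\delta$;
\item for fixed $\eps$, both $\partial^n_u\Lambda_{\eps,\delta}$ and $\int_0^t\partial_u^nD^{\eps,\delta}\in L^p$ are continuous in $\delta\in[0,1]$;
\item $\int_0^t\partial_u^nD^{\eps,\delta}\to0$ in $L^p$ as $\eps\to0$, uniformly in $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Leibniz' rule, $\partial_u^nZ_r(t,u)$ is a finite sum of processes of the form $Z_r$. It suffices to consider one of them. Since $\int_0^1\kappa(r)r^{1-h}dr<\infty$, parts (i) and (ii) follow from \eqref{eq:ergodic}, \eqref{eq:kdelta} and dominated convergence.

For (iii), the lags $r<r_0$ contribute $O(r_0^{b-h})$. By Birkhoff's theorem, almost surely the functions $\phi(Y_{\cdot/\eps})$, $\psi(Y_{\cdot/\eps})$ and their product converge weak-$*$ to their means. The translates of $\kappa_\delta\1_{(r_0,1)}$ by $s\in[0,t]$ form a compact subset of $L^1(\R)$ as $s$ and $\delta$ vary. Therefore
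\begin{equation}\label{eq:convolution}
\int_{r_0}^1\kappa_\delta(r)\psi(Y_{(s-r)/\eps})\,dr\longrightarrow\pi(\psi)\int_{r_0}^1\kappa_\delta ,
\end{equation}
uniformly in $s$ and $\delta$. It follows that
\[
\int_0^t\int_{r_0}^1\kappa_\delta(r)Z_{r/\eps}(s/\eps)\,dr\,ds\longrightarrow-t\Cov_\pi(\phi,\psi)\int_{r_0}^1\kappa_\delta
\]
boundedly, and uniformly in $\delta$. The limit is deterministic, so the centred integral tends to zero in $L^p$. Now let $r_0\to0$.
\end{proof}

\begin{lemma}\label{lem:asymptotics}
Assume the two-point ergodic condition with $h<b\le1$, and let $\kappa(r)\sim\cc\,r^{b-2}$ as $r\to0$, with $\cc>0$. Then $\Lambda_\eps/\lambda_\eps\to\Sigma$ locally uniformly, where $\Sigma$ is smooth and
\begin{align*}
\lambda_\eps&=\eps^{b-1},&\Sigma(u)&=\cc\int_0^\infty r^{b-2}R_r(u)\,dr&&\text{if }b<1,\\
\lambda_\eps&=|\log\eps|,&\Sigma(u)&=-\cc\Cov_\pi\big(g(u,\cdot),\partial_ug(u,\cdot)\big)&&\text{if }b=1 .
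\end{align*}
\end{lemma}

\begin{proof}
We have $\Lambda_\eps=\int_0^{1/\eps}\eps\kappa(\eps r)R_r\,dr$ and $|\partial_u^nR_r|\lesssim1\wedge r^{1-h}$. For $b<1$ use dominated convergence. For $b=1$, replacing $\eps\kappa(\eps r)$ by $\cc r^{-1}\1_{r\ge1}$ costs $o(|\log\eps|)$. The Ces\`aro means of $R_r$ converge to $-\Cov_\pi(g,\partial_ug)$ by the ergodic theorem, and so do its logarithmic means. The bounds on the $u$-derivatives make the convergence locally uniform.
\end{proof}

For a Markov process, $R_r=\langle g,(e^{-r\mathcal L}-1)\partial_ug\rangle_{L^2(\pi)}$. Since $\int_0^\infty r^{b-2}(e^{-r\mathcal L}-1)\,dr=\Gamma(b-1)\mathcal L^{1-b}$, this gives \eqref{eq:intro_Sigma}.

\subsection{Examples}

\subsubsection{Mixing Environments}

\begin{proposition}\label{prop:mixing}
Let $Y$ be stationary, with exponentially decaying strong mixing coefficients. Suppose that either $\|1\wedge d_\Y(Y_0,Y_r)\|_p\lesssim r^{1/2}$ for all $p$, or $Y$ is a Markov chain on a finite set. Then the two-point ergodic condition holds for every $h\in(\frac12,1)$.
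\end{proposition}

\begin{proof}
The bound on the mean is clear. Let first $t\le1\vee r$. For $r\ge1$ use $t\le t^hr^{1-h}$. For $r<1$, the first hypothesis gives the bound $tr^{1/2}\le t^hr^{1-h}$. For a chain with $\mathsf N$ jumps in $[-1,1]$, we have $\int_0^t|Z_r|\lesssim t\wedge r\mathsf N\le t^h(r\mathsf N)^{1-h}$, and $\mathsf N$ has all moments.

For $t>1\vee r$, cut $[0,t]$ into blocks of length $1\vee r$. The centred block integrals $X_j$ form a stationary sequence that mixes exponentially, uniformly in $r$. For such sequences $\|\sum_{j=1}^nX_j\|_p\lesssim n^{1/2}\|X_1\|_{2p}$ by \cite{Yok80}. Since $n^{1/2}\le n^h$, the first case completes the proof.
\end{proof}

\subsubsection{Gaussian Environments with Long Memory}

Let $Y$ be a real, centred, stationary Gaussian process whose covariance $\varrho$ satisfies
\begin{equation}\label{eq:gauss}
\varrho(0)=1,\qquad1-\varrho(t)\lesssim|t|^{2\varsigma},\qquad|\varrho(t)|\lesssim(1+|t|)^{2h-2},
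\end{equation}
for some $\varsigma\in(0,1]$ and $h\in(\frac12,1)$. It is ergodic because $\varrho(t)\to0$.

\begin{proposition}\label{prop:gauss}
Under \eqref{eq:gauss} we have $|\E Z_r(0)|\lesssim1\wedge r^\varsigma$ and
\begin{equation}\label{eq:gauss_bound}
\Big\|\int_0^t(Z_r-\E Z_r)\Big\|_p\lesssim(1\wedge r^\varsigma)\,t^h .
\end{equation}
In particular, the two-point ergodic condition holds if $\varsigma\ge1-h$.
\end{proposition}

\begin{proof}
Since $\|Z_r(0)\|_p\lesssim1\wedge r^\varsigma$, only $t\ge1$ needs proof. By approximation we may take $\phi$ and $\psi$ smooth. The derivative of $\int_0^tZ_r$ with respect to the path $Y$ has density
\[
\Phi(s)=\phi'(Y_s)\big(\psi(Y_{s-r})-\psi(Y_s)\big)\1_{[0,t]}(s)+\psi'(Y_s)\big(\phi(Y_{s+r})\1_{[-r,t-r]}(s)-\phi(Y_s)\1_{[0,t]}(s)\big).
\]
By the Gaussian Poincar\'e inequality in $L^p$ and Minkowski's inequality, the square of the left-hand side of \eqref{eq:gauss_bound} is
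\[
\lesssim\iint\|\Phi(s)\|_p\|\Phi(s')\|_p\,|\varrho(s-s')|\,ds\,ds' .
\]
The function $\Phi$ is bounded and supported on two intervals of length $t$, which settles $r\ge1$. If $r<1$, then $\|\Phi(s)\|_p\lesssim r^\varsigma$ outside two intervals of length $r$. The integral is then $\lesssim r^{2\varsigma}t^{2h}+r^{1+\varsigma}t^{2h-1}+r^2\lesssim r^{2\varsigma}t^{2h}$.
\end{proof}

A fractional Ornstein--Uhlenbeck process with Hurst parameter $\hat H$ satisfies \eqref{eq:gauss} with $\varsigma=\hat H$ and any $h\in(\frac12,1)$ with $h\ge\hat H$. For $b\le1$, Lemma~\ref{lem:ergodic} thus applies whenever $1-b<\hat H<b$. The next lemma describes the endpoint $\hat H=b$.

\begin{lemma}\label{lem:critical}
Let $b<1$ and $\kappa(r)\sim\cc\,r^{b-2}$ as $r\to0$. Assume \eqref{eq:gauss} with $h=b$ and $\varsigma>1-b$, and let $\varrho(t)\sim b(2b-1)t^{2b-2}$ as $t\to\infty$. Put $F_u(y,y')=\partial_ug(u,y')(g(u,y)-g(u,y'))$ and
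\[
j_r(u)=\E\big[(\partial_y+\partial_{y'})F_u(Y_{-r},Y_0)\big],\qquad\Psi(u)=\cc\int_0^\infty r^{b-2}j_r(u)\,dr .
\]
Then $\Psi$ is smooth, parts (i) and (ii) of Lemma~\ref{lem:ergodic} hold with $h=b$, and, as $\eps\to0$,
\[
\int_0^t\partial_u^nD^{\eps,0}(s,u)\,ds-\partial_u^n\Psi(u)\hat B_t^\eps\to0\quad\text{in }L^2,\qquad\text{where }\hat B^\eps_t=\eps^b\int_0^{t/\eps}Y_s\,ds .
\]
\end{lemma}

\begin{proof}
We take $n=0$; the derivatives are treated in the same way. A change of variables gives
\[
\int_0^tD^{\eps,\delta}(s,u)\,ds=\int_0^{1/\eps}\eps^{2-b}\kappa_\delta(\eps r)\Big[\eps^b\int_0^{t/\eps}\big(Z_r(s,u)-R_r(u)\big)\,ds\Big]dr .
\]
By \eqref{eq:gauss_bound}, the $L^p$-norm of the integrand is $\lesssim r^{b-2}(1\wedge r^\varsigma)t^b$, which is integrable on $(0,\infty)$. Together with the bound on the mean, this gives (i) and (ii).

For fixed $r>0$ we use Taqqu's reduction to the first chaos \cite{Taq75}. The vector $(Y_{s-r},Y_s)$ is non-degenerate. The first chaos component of $Z_r(s,u)$ is $\E[\partial_yF_u]Y_{s-r}+\E[\partial_{y'}F_u]Y_s$. The remainder has Hermite rank at least two. By \cite[Lemma 1]{Arc94}, its covariance at large lags is bounded by a multiple of the squared maximal covariance between the two Gaussian vectors. Its integral over $[0,t/\eps]$ therefore has variance $o(\eps^{-2b})$.

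Hence the bracket differs from $j_r(u)\hat B_t^\eps$ by $o(1)$ in $L^2$. As $\|\hat B^\eps_t\|_2\to t^b$, this also gives $|j_r|\lesssim1\wedge r^\varsigma$. We conclude by dominated convergence in $r$.
\end{proof}

\section{Application to Slow-Fast Systems}\label{sec:main}

Put $C_\delta=0$ if $\kappa\in L^1(0,1)$, and $C_\delta=\int_0^1\kappa_\delta$ otherwise. For $\delta>0$ let $u^{\eps,\delta}$ solve
\begin{equation}\label{eq:reg}
\partial_tu=\Delta u+f(u,Y_{t/\eps})+g(u,Y_{t/\eps})\xi_\delta-C_\delta\,(g\,\partial_ug)(u,Y_{t/\eps}),\qquad u(0)=u_0 .
\end{equation}
The solution of \eqref{eq:intro} is $u^\eps=u^{\eps,0}=\lim_{\delta\to0}u^{\eps,\delta}$. The solution $\bar u$ of \eqref{eq:intro_av} is defined in the same way, with $\bar f,\bar g$ in place of $f,g$. The existence of these limits is part of the theorems below. Changing $C_\delta$ by a constant only changes $f$, which is arbitrary. The divergences found below are therefore not caused by our choice of $C_\delta$.

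To allow for explosion, we multiply $f$ and $g$ by a smooth function of $u$ that equals $1$ on $[-L+1,L-1]$ and is supported in $(-L,L)$. \emph{Convergence always means convergence of the solutions with these truncated coefficients in $\C([0,T]\times\T^d)$, for all $T$ and all large $L$.} Truncated solutions agree until their supremum norm reaches $L-1$, so they define a maximal solution with a positive lifetime. Convergence in probability then implies uniform convergence in probability of the maximal solutions on $[0,T]$, on the event that the lifetime of the limit exceeds $T$.

\begin{theorem}[Averaging below the threshold]\label{thm:naive}
Assume \eqref{eq:threshold}. Suppose that $\frac1t\int_0^t\phi(Y_s)\,ds\to\pi(\phi)$ in probability for every bounded Lipschitz $\phi$. Then $u^\eps$ and $\bar u$ exist, and $u^{\eps,\delta}\to\bar u$ in probability as $(\eps,\delta)\to(0,0)$, with $\delta=0$ allowed.
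\end{theorem}

\begin{theorem}[Renormalised averaging]\label{thm:renormalised}
Suppose that \eqref{eq:threshold} fails and that $Y$ satisfies the two-point ergodic condition with $h<b$. Let $\hat u^{\eps,\delta}$ solve \eqref{eq:reg} with the additional drift $-\Lambda_{\eps,\delta}(u)$. Then:
\begin{enumerate}
\item the limits $u^\eps$, $\hat u^{\eps}=\hat u^{\eps,0}$ and $\bar u$ as $\delta\to0$ exist in probability;
\item $\hat u^{\eps,\delta}\to\bar u$ in probability as $(\eps,\delta)\to(0,0)$, with $\delta=0$ allowed.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:naive} and~\ref{thm:renormalised}]
Truncate the coefficients, and write $g^\eps(t,u)=g(u,Y_{t/\eps})$ and $f^\eps(t,u)=f(u,Y_{t/\eps})$. In the setting of Theorem~\ref{thm:naive} we put $g^\eps=0$ for $t<0$. We rewrite each equation in the form \eqref{eq:wick} with amplitude $g^\eps$. The drift $\eta$ is always set to zero outside $[0,T]$. The averaged equation is the special case of coefficients that do not depend on $y$.

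If $\kappa\in L^1(0,1)$, then \eqref{eq:reg} is \eqref{eq:wick} with
\[
\eta^{\eps,\delta}(t,u)=f^\eps(t,u)+\partial_ug^\eps(t,u)\int_0^1(\kappa_\delta+m_\delta)(r)\,g^\eps(t-r,u)\,dr .
\]
By \eqref{eq:kdelta}, $\kappa_\delta+m_\delta$ is a continuous function of $\delta\in[0,1]$ with values in $L^1(0,1)$. Hence \eqref{eq:tight} holds with $h=1$, and $\eta^{\eps,\delta}\to\eta^{\eps,0}$ uniformly, with all $u$-derivatives. Corollary~\ref{cor:random} gives the existence of $u^\eps$ and $\bar u$.

Now let $\eps\to0$ and fix $u$. Every subsequence has a further subsequence along which, almost surely, the $u$-derivatives of $f^\eps$ and $g^\eps$ converge weak-$*$ on $t\ge0$ to those of $\bar f$ and $\bar g$. As in \eqref{eq:convolution}, the convolution in $\eta^{\eps,\delta}$ then converges uniformly on $[0,T]$. Its product with a weak-$*$ convergent factor converges weak-$*$. Thus the primitives of $(g^\eps,\eta^{\eps,\delta})$ converge in probability to those of the averaged equation. Corollary~\ref{cor:random} proves Theorem~\ref{thm:naive}.

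If $\kappa\notin L^1(0,1)$, choose $\theta<h$. Since $C_\delta=\int_0^1\kappa_\delta$, equation \eqref{eq:reg} is \eqref{eq:wick} with
\begin{equation}\label{eq:decomposition}
\eta^{\eps,\delta}=E^{\eps,\delta}+D^{\eps,\delta}+\Lambda_{\eps,\delta},\qquad E^{\eps,\delta}=f^\eps+\partial_ug^\eps\int_0^1m_\delta(r)\,g^\eps(\cdot-r,u)\,dr .
\end{equation}
For $\hat u^{\eps,\delta}$ the last term of $\eta^{\eps,\delta}$ is absent. For the averaged equation the last two terms vanish. The term $E^{\eps,\delta}$ is treated exactly as in the first case.

For fixed $\eps$, parts (i) and (ii) of Lemma~\ref{lem:ergodic} give \eqref{eq:tight} and convergence of the primitives as $\delta\to0$. This proves (i). For $\hat u^{\eps,\delta}$ the bound \eqref{eq:tight} is also uniform in $\eps$, and the primitives of $D^{\eps,\delta}$ tend to zero by Lemma~\ref{lem:ergodic}(iii). Corollary~\ref{cor:random} proves (ii).
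\end{proof}

\begin{remark}
Stationarity can be relaxed. The solutions depend only on $(Y_t)_{t\ge0}$, and convergence in probability survives an absolutely continuous change of measure. Theorem~\ref{thm:renormalised} thus holds whenever the law of $(Y_t)_{t\ge0}$ is absolutely continuous with respect to the stationary one. This includes an irreducible finite Markov chain started in any state.
\end{remark}

Next we show what happens when the drift is not removed.

\begin{theorem}[Failure past the threshold]\label{thm:failure}
Assume the hypotheses of Theorem~\ref{thm:renormalised}.
\begin{enumerate}
\item Let $f=0$ and $g(u,y)=u\phi(y)$ with $\Var_\pi(\phi)>0$. Then $u^\eps(t)=e^{-\gamma_\eps t}\hat u^\eps(t)$ with deterministic $\gamma_\eps\to\infty$. In particular, $u^\eps(t)\to0$ in probability at every $t>0$ before the lifetime of $\bar u$.
\item Let $f$ and $g$ be arbitrary, and let $\kappa$, $\lambda_\eps$ and $\Sigma$ be as in Lemma~\ref{lem:asymptotics}. Suppose that $u_0$ is constant and that $\dot v=\Sigma(v)$, $v(0)=u_0$, has a solution on $[0,s_0]$. Then
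\[
\sup_{s\le s_0}\sup_{x\in\T^d}\big|u^\eps(s/\lambda_\eps,x)-v(s)\big|\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By stationarity, $\Lambda_{\eps,\delta}(u)=-\gamma_{\eps,\delta}u$ with
\[
\gamma_{\eps,\delta}=\frac12\int_0^1\kappa_\delta(r)\,\E\big|\phi(Y_{r/\eps})-\phi(Y_0)\big|^2\,dr\ge0 .
\]
By linearity $u^{\eps,\delta}=e^{-\gamma_{\eps,\delta}t}\hat u^{\eps,\delta}$, and we let $\delta\to0$ with $\gamma_\eps=\gamma_{\eps,0}$. The ergodic theorem gives $\liminf_\eps\gamma_\eps\ge\Var_\pi(\phi)\int_{r_0}^1\kappa$ for every $r_0>0$. Hence $\gamma_\eps\to\infty$.

(ii) We construct a supersolution. For small $c>0$, solve $\dot v^+=\Sigma(v^+)+c$, $v^+(0)=u_0$, on $[0,s_0]$, and extend $v^+$ by constants. Put $v^\eps_t=v^+(\lambda_\eps t)$; its total variation is bounded uniformly in $\eps$. Truncate $f$ and $g$ at a level $L$ well beyond the range of $v^+$. Let $\mathcal N(t,x,u)$ be the nonlinearity in \eqref{eq:reg}, and let $w$ solve
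\[
\partial_tw=\Delta w+\mathcal N(t,x,v_t^\eps+w)-\Lambda_{\eps,\delta}(v^\eps_t+w),\qquad w(0)=0 .
\]
This is \eqref{eq:wick} with $2L$ in place of $L$ and amplitude $g^\eps(t,v_t^\eps+w)$. As in \eqref{eq:decomposition}, its drift $\eta$ is the sum of a uniformly bounded term, of $D^{\eps,\delta}(t,v_t^\eps+w)$, and of
\[
\partial_ug^\eps(t,v_t^\eps+w)\int_0^1\kappa_\delta(r)\big[g^\eps(t-r,v_{t-r}^\eps+w)-g^\eps(t-r,v_t^\eps+w)\big]\,dr .
\]
The last term satisfies \eqref{eq:tight}, because $\int_s^t|v^\eps_{t'}-v^\eps_{t'-r}|\,dt'\lesssim|t-s|\wedge r\le|t-s|^hr^{1-h}$. For the middle term, write $D=D^{\eps,\delta}$ and
\[
\int_s^tD(t',v_{t'}^\eps+w)\,dt'=\int_s^tD(t',v_s^\eps+w)\,dt'+\int_s^t\dot v^\eps_{s'}\int_{s'}^t\partial_uD(t',v_{s'}^\eps+w)\,dt'\,ds' .
\]
By Lemma~\ref{lem:ergodic}(i), its $L^p$-norm is $\lesssim|t-s|^h(1+\int|\dot v^\eps|)$. The same bounds hold for the derivatives in $w$. By Corollary~\ref{cor:random}, the laws of $w$ are tight in $\C([0,T]\times\T^d)$. Since $w(0)=0$, the supremum of $|w|$ over $t\le s_0/\lambda_\eps$ tends to zero in probability as $\eps\to0$, uniformly in $\delta$.

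On this time interval, $v^\eps+w$ solves \eqref{eq:reg} with the additional forcing
\[
\lambda_\eps\big(\Sigma(v_t^\eps)+c\big)-\Lambda_{\eps,\delta}(v_t^\eps+w).
\]
By Lemma~\ref{lem:asymptotics}, the forcing is non-negative if $|w|$ and $\eps$ are small and $\delta$ is small depending on $\eps$. On that event the comparison principle gives $u^{\eps,\delta}\le v^\eps+w$. Replacing $c$ by $-c$ gives a lower bound. Let $\delta\to0$, then $\eps\to0$, and finally $c\to0$.
\end{proof}

\begin{corollary}\label{cor:iff}
Under Condition~\ref{cond:noise}, the following are equivalent:
\begin{enumerate}
\item $\Tr((1-\Delta)^{1-2H}Q)<\infty$;
\item $u^\eps\to\bar u$ in probability for all $f,g,u_0$ and every environment obeying the weak law of large numbers;
\item $u^\eps\to\bar u$ in probability for $f=0$, $g(u,y)=uy$, $u_0=1$, and the stationary Markov chain on $\{-1,1\}$ that flips at rate one.
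\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:naive} shows that (i) implies (ii), which implies (iii). In (iii) we have $\bar u=1$. If (i) fails, Proposition~\ref{prop:mixing} and Theorem~\ref{thm:failure}(i) give $u^\eps(t)\to0$ for $t>0$.
\end{proof}

At the critical memory exponent, removing $\Lambda_\eps$ no longer leads to $\bar u$.

\begin{theorem}[A second fractional noise]\label{thm:critical}
Assume the hypotheses of Lemma~\ref{lem:critical}, with $\cc>0$. Then $\hat u^\eps$ exists and converges in law to the solution of
\begin{equation}\label{eq:critical}
\partial_tu=\Delta u+\bar f(u)+\bar g(u)\,\xi+\Psi(u)\,\partial_t\hat B,\qquad u(0)=u_0,
\end{equation}
where $\hat B$ is a real fBm with Hurst parameter $b$, independent of $\xi$. Equation \eqref{eq:critical} is defined by mollifying both noises, subtracting $C_\delta\,\bar g\,\bar g'$, and letting $\delta\to0$.
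\end{theorem}

\begin{proof}
Choose $\theta<b$. Then $|\partial_t\hat B\,\1_{[0,T]}|_\theta<\infty$ almost surely, so Corollary~\ref{cor:random} shows that \eqref{eq:critical} is well defined. We use \eqref{eq:decomposition} once more. Lemma~\ref{lem:critical} gives \eqref{eq:tight} with $h=b$, and the existence of $\hat u^\eps$. The terms $g^\eps$ and $E^{\eps,0}$ have the same deterministic limits as before. The Gaussian processes $\hat B^\eps$ have stationary increments and $\E|\hat B^\eps_t|^2\to t^{2b}$, so they converge to $\hat B$ in finite dimensional distributions. By Lemma~\ref{lem:critical} and \eqref{eq:coeff}, the primitives of $D^{\eps,0}$ converge jointly in law to $\Psi(u)\hat B_t$. Corollary~\ref{cor:random} completes the proof.
\end{proof}

The new term need not vanish. For $g(u,y)=\sigma(u)(\sin y+\cos y)$ one finds
\[
j_r(u)=2\big(e^{-1-\varrho(r)}-e^{-2}\big)\sigma(u)\sigma'(u),
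\]
so $\Psi$ is a positive multiple of $\sigma\sigma'$. We end with an example in which the three regimes are explicit.

\begin{example}
Let $d=1$ and $Q=\id$, so that $b=2H-\frac12$ and $\cc=H(2H-1)/(2\sqrt\pi)$. Let $Y$ be the two-state chain of Corollary~\ref{cor:iff}, and consider
\[
\partial_tu^\eps=\partial_x^2u^\eps+Y_{t/\eps}\,u^\eps\,\xi .
\]
Since $Y^2=1$, the counterterm is the one used without an environment. The averaged equation is the deterministic heat equation. If $H>\frac34$, then $u^\eps(t)\to e^{t\partial_x^2}u_0$ in probability. If $\frac12<H\le\frac34$, then instead
\[
e^{\gamma_\eps t}u^\eps(t)\to e^{t\partial_x^2}u_0,\qquad\gamma_\eps=\int_0^1\kappa(r)\big(1-e^{-2r/\eps}\big)\,dr .
\]
Up to bounded terms, $\gamma_\eps=\frac3{16\sqrt\pi}|\log\eps|$ at $H=\frac34$, and $\gamma_\eps=\cc\,|\Gamma(2H-\frac32)|\,(2/\eps)^{\frac32-2H}$ for $H<\frac34$.
\end{example}

\end{document}
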